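\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\AGE}{\mathrm{AG}(2,3)\backslash e}

\begin{document}
\title[Highly connected dyadic matroids]{A Short Proof of the Characterization of the Highly Connected Dyadic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Grace, Oxley, and Van Zwam determined the highly connected dyadic, near-regular, and sixth-root-of-unity matroids, assuming two hypotheses from the structure theory of Geelen, Gerards, and Whittle. We derive their theorems directly from the same hypotheses, with no further template theory and no computer calculations.
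\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our terminology is that of Oxley \cite{o11}, except that $M(A)$ is the vector matroid of a matrix $A$. The classes of matroids named below are recalled in Section \ref{sec:prelim}. We call $M$ \emph{vertically $k$-connected} if every partition $(X,Y)$ of $E(M)$ with $r(X)+r(Y)-r(M)<k$ has a spanning part. Each of the matroids $\Pi_r$, $\Sigma_r$, and $\Omega_r$ is a three-element extension of $M(K_{r+1})$; see Definition \ref{def:exceptional}.

We give a new proof of the following theorem of Clark, Grace, Oxley, and Van Zwam. The two hypotheses are stated in Section \ref{sec:templates}.

\begin{theorem}[{\cite[Theorem 1.1]{cgoz}}]
\label{thm:dyadic}
Under Hypothesis \ref{hyp:connected}, there is a positive integer $k$ such that every $k$-connected dyadic matroid $M$ with $|E(M)|\geq2k$ satisfies one of the following:
\begin{enumerate}
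\item $M$ or $M^*$ is signed-graphic;
\item for some $r$, one of $M$ and $M^*$ is a rank-$r$ restriction of $\Pi_r$, $\Sigma_r$, or $\Omega_r$.
\end{enumerate}
Under Hypothesis \ref{hyp:clique}, there are positive integers $k$ and $n$ such that every simple, vertically $k$-connected, dyadic matroid $M$ with an $M(K_n)$-minor is signed-graphic or is a restriction of $\Pi_{r(M)}$, $\Sigma_{r(M)}$, or $\Omega_{r(M)}$.
\end{theorem}

With little additional work, the method gives the other two theorems of \cite{cgoz}. Below, $F_7^-$ is the non-Fano matroid, and $T_r^1$ is the simplification of $N/p$, where $N$ is the extension of $M(K_{r+2})$ by a point $p$ placed freely on a triangle.

\begin{theorem}[{\cite[Theorem 1.2]{cgoz}}]
\label{thm:excluded}
Under Hypothesis \ref{hyp:connected}, there is a positive integer $k$ such that a $k$-connected matroid with at least $2k$ elements is dyadic exactly when it is ternary and has neither $\AGE$ nor $(\AGE)^*$ as a minor. Under Hypothesis \ref{hyp:clique}, there are positive integers $k$ and $n$ such that a vertically $k$-connected matroid with an $M(K_n)$-minor is dyadic exactly when it is ternary and has no $\AGE$-minor.
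\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{cgoz}}]
\label{thm:near-regular}
Under Hypothesis \ref{hyp:connected}, there is a positive integer $k$ such that these conditions are equivalent for every $k$-connected matroid $M$ with $|E(M)|\geq2k$:
\begin{enumerate}
\item $M$ is near-regular;
\item $M$ is a $\sqrt[6]{1}$-matroid;
\item for some $r$, one of $M$ and $M^*$ is a rank-$r$ restriction of $T_r^1$;
\item $M$ is ternary and has neither $F_7^-$ nor $(F_7^-)^*$ as a minor.
\end{enumerate}
Under Hypothesis \ref{hyp:clique}, there are positive integers $k$ and $n$ such that, for every simple, vertically $k$-connected matroid $M$ with an $M(K_n)$-minor, conditions (1), (2), and the following two are all equivalent:
\begin{enumerate}
\item[(3$'$)] $M$ is a restriction of $T^1_{r(M)}$;
\item[(4$'$)] $M$ is ternary and has no $F_7^-$-minor.
\end{enumerate}
\end{theorem}

The hypotheses were formulated by Grace and Van Zwam \cite{gvz18} as corrected forms of a result announced by Geelen, Gerards, and Whittle \cite{ggw15}. We assume them, as \cite{cgoz} does. The proof in \cite{cgoz} passes through reduced, refined, lifted, and complete templates, using the theory developed in \cite{gvz18} and by Grace \cite{g21}. It then excludes fifteen matrices by computer, carries out a case analysis with these, and finally examines the contractions of $\Pi_r$, $\Sigma_r$, and $\Omega_r$ to turn minors into restrictions.

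Our proof has two steps. First, one construction, which works for every template, adds a spanning clique to $M$ or $M^*$ without changing the rank or leaving the class (Lemma \ref{lem:clique}). Thus templates never need to be normalized or compared. Second, we classify the ternary matroids that have a spanning clique and no $\AGE$-minor (Theorem \ref{thm:classification}). Here every obstruction comes from a single observation about $\PG(2,3)$ (Lemma \ref{lem:plane}).

Several ideas are borrowed. The construction in Lemma \ref{lem:clique} is related to the lifting of templates in \cite[Section 9]{g21}, and our use of connectivity to control the set $Y_0$ is the idea behind the refined templates of \cite{gvz18}. Columns with sum zero are used in \cite{g21,cgoz}. The conclusions of Lemmas \ref{lem:weight}--\ref{lem:quad} correspond to those of \cite[Lemmas 4.9--4.12]{cgoz}, where they rest on the computer checks. Our two ways of recognizing a signed-graphic matroid and the outline of Lemma \ref{lem:nonfano} also come from \cite{cgoz}. Extensions of cliques have been studied by contraction arguments in work of Geelen and Nelson \cite{gn15} and of Oxley and Walsh \cite{ow22}. The latter paper contains a more general form of Lemma \ref{lem:weight} and treats $2$-modular matroids with a spanning clique. None of these results is assumed here.

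Section \ref{sec:prelim} sets up coordinates, and Section \ref{sec:templates} contains the first step. Section \ref{sec:dyadic} contains the second step and the proofs of Theorems \ref{thm:dyadic} and \ref{thm:excluded}. Theorem \ref{thm:near-regular} is proved in Section \ref{sec:near-regular}.

\section{Preliminaries}
\label{sec:prelim}

A matroid is \emph{dyadic} if it has a rational representation whose nonzero subdeterminants are all, up to sign, powers of $2$. Whittle \cite[Theorems 1.1, 1.2, and 1.4]{w97} proved that a matroid is dyadic if and only if it is representable over $\GF(3)$ and $\GF(5)$, is a \emph{$\sqrt[6]{1}$-matroid} if and only if it is representable over $\GF(3)$ and $\GF(4)$, and is \emph{near-regular} if and only if it is representable over all three of these fields. The last two statements may be taken as definitions. All three classes are closed under minors and duality. We use the standard facts that $\AGE$ is not dyadic and that $F_7^-$ is not $\GF(4)$-representable \cite[Section 14.7 and Proposition 6.4.8]{o11}.

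The \emph{weight} of a vector is the size of its support. A matroid is \emph{signed-graphic} if it has a ternary representation in which every column has weight at most two. Such matroids are dyadic \cite[Lemma 8A.3]{z82}. We write $e_i$ for a unit vector and $D_r$ for the matrix with columns $e_i-e_j$, where $1\leq i<j\leq r$.

Let $V$ be a finite set of \emph{vertices}. A \emph{point} is a nonzero vector of $\GF(3)^V$ whose entries sum to zero, considered up to sign. The points of weights two, three, and four are, respectively, the \emph{edges}, \emph{triples}, and \emph{quads}
\[e_i-e_j,\qquad [ijk]=e_i+e_j+e_k,\qquad [ij|kl]=e_i+e_j-e_k-e_l.\]
A two-element set $ij$ of vertices is a \emph{pair of} the point $x$ if $x_i=x_j\neq0$. Thus $[ijk]$ has the pairs $ij$, $ik$, and $jk$, while $[ij|kl]$ has the pairs $ij$ and $kl$. Note that $[ijk]=e_i+e_j-2e_k$.

A \emph{configuration} on $V$ is a set of points that includes every edge. Its other members are its \emph{extra points}. We regard a configuration as a simple ternary matroid of rank $|V|-1$. For every ternary matrix $P$ with $r$ rows, the simplification of $M([I_r|D_r|P])$ is a configuration, as we see by appending a row that makes all column sums zero.

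Let $x$ be a point of a configuration $S$, with $x_i\neq0$. To \emph{eliminate $i$ using $x$}, solve the equation $x=0$ for $e_i$, substitute into every point of $S$, and discard the zero vector. The substitution is a linear map whose kernel is spanned by $x$, and it fixes every point supported in $V-\{i\}$. So the result is a configuration on $V-\{i\}$, isomorphic to the simplification of $S/x$. When $x=e_i-e_j$, we say that we \emph{merge $i$ into $j$}; this adds entry $i$ of each point to entry $j$. A point of weight at least three has a pair, and merging the vertices of that pair lowers its weight by exactly one.

\section{Frame Templates}
\label{sec:templates}

A \emph{frame template} over a field $\F$ is a tuple $\Phi=(\Gamma,C,X,Y_0,Y_1,A_1,\Delta,\Lambda)$. Here $\Gamma$ is a subgroup of $\F^\times$, the sets $C,X,Y_0,Y_1$ are finite and disjoint, $A_1\in\F^{X\times(C\cup Y_0\cup Y_1)}$, and $\Delta\subseteq\F^{C\cup Y_0\cup Y_1}$ and $\Lambda\subseteq\F^X$ are additive groups closed under multiplication by $\Gamma$.

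Let $B\supseteq X$ and $E\supseteq C\cup Y_0\cup Y_1$ be finite sets. A matrix $A\in\F^{B\times E}$ \emph{conforms} to $\Phi$ if $A[X,C\cup Y_0\cup Y_1]=A_1$, the rows of $A[B-X,C\cup Y_0\cup Y_1]$ lie in $\Delta$, and every column outside $C\cup Y_0\cup Y_1$ is a sum $w+f$ of one of two kinds:
\begin{itemize}
\item[(a)] $w$ is a member of $\Lambda$ padded with zeros, and $f$ is $0$, $e_u$, or $e_u-\gamma e_v$, where $u,v\in B-X$ are distinct and $\gamma\in\Gamma$;
\item[(b)] $w$ is a column of $A$ indexed by a member of $Y_1$, and $f$ is $0$ or $e_u$, where $u\in B-X$.
\end{itemize}
This is the definition in \cite{cgoz}, written column by column; the columns of kind (b) form the set called $Z$ there. The class $\cM(\Phi)$ consists of the matroids isomorphic to $M(A)/C\backslash Y_1$ for some $A$ conforming to $\Phi$.

In both hypotheses, $\F$ is a finite field with prime subfield $\F_p$, the integer $m$ is positive, and $\cM$ is a minor-closed class of $\F$-representable matroids. By \emph{templates for $\cM$} we mean frame templates $\Phi_1,\ldots,\Phi_s,\Psi_1,\ldots,\Psi_t$ over $\F$ such that $\cM$ contains all members of each $\cM(\Phi_i)$ and the duals of all members of each $\cM(\Psi_j)$.

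\begin{hypothesis}[{\cite[Hypothesis 4.3]{gvz18}}]
\label{hyp:connected}
There are templates for $\cM$ and a positive integer $k$ with the following property. If $M\in\cM$ is simple and $k$-connected, has at least $2k$ elements, and has no $\PG(m-1,\F_p)$-minor, then $M$ lies in some $\cM(\Phi_i)$ or $M^*$ lies in some $\cM(\Psi_j)$.
\end{hypothesis}

\begin{hypothesis}[{\cite[Hypothesis 4.6]{gvz18}}]
\label{hyp:clique}
There are templates for $\cM$ and positive integers $k$ and $n$ such that the following hold for every $M\in\cM$ with no $\PG(m-1,\F_p)$-minor. If $M$ is simple and vertically $k$-connected and has an $M(K_n)$-minor, then $M$ lies in some $\cM(\Phi_i)$. If $M^*$ has these three properties, then $M^*$ lies in some $\cM(\Psi_j)$.
\end{hypothesis}

The next lemma is all that we need to know about templates. It exploits the fact that every linear image of a clique contains a spanning clique.

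\begin{lemma}
\label{lem:clique}
Let $A$ conform to $\Phi$, and let $M=M(A)/C\backslash Y_1$ have rank $r$. If $E(M)-Y_0$ spans $M$, then $M$ has a representation $P$ with $r$ rows such that $M([I_r|D_r|P])$ is a minor of a member of $\cM(\Phi)$.
\end{lemma}

\begin{proof}
Let $L=E(M)-Y_0$. For each $a\in L$, write column $a$ as $w_a+f_a$, as in (a) or (b), and add to $A$ a zero row with a new index $v_a$. Let $U$ be the set of all row indices, old and new, outside $X$. Now add two sets of new columns:
\[H=\{w_a+e_{v_a}:a\in L\},\qquad K=\{e_u:u\in U\}\cup\{e_u-e_v:u,v\in U,\ u\neq v\}.\]
The resulting matrix $A^+$ conforms to $\Phi$. Indeed, $0\in\Delta$, the column $w_a+e_{v_a}$ is of the same kind as column $a$, and the columns in $K$ are of kind (a) with $w=0$. So $M^+=M(A^+)/C\backslash Y_1$ lies in $\cM(\Phi)$.

The new rows show that the members of $H$ are coloops of $M(A^+)\backslash K$. Hence $M$ is a restriction of $M^+/H$. Let $J$ be a set that extends a basis of $M$ to a basis of $M^+/H$. Then $M$ is a spanning restriction of $N=M^+/(H\cup J)$, so $L$ spans $N$.

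We represent $N$ by the columns of $A^+$ modulo the span of $C\cup H\cup J$. In this quotient, column $a\in L$ equals $f_a-e_{v_a}$, which is a combination of the columns $e_u$ with $u\in U$. These columns therefore span $N$, and we can choose a basis of $N$ from among them. The difference of any two members of this basis belongs to $K$, and it is not in $J$ because it is nonzero in the quotient. In the coordinates given by this basis, the basis, its differences, and $E(M)$ form the required matrix $[I_r|D_r|P]$.
\end{proof}

\begin{corollary}
\label{cor:reduction}
Let $\cM$ be a minor-closed class of ternary matroids with $\PG(2,3)\notin\cM$.
\begin{itemize}
\item[(i)] Suppose that Hypothesis \ref{hyp:connected} holds and that $\cM$ is closed under duality. There is $k$ such that, if $M\in\cM$ is $k$-connected and $|E(M)|\geq2k$, then $M$ or $M^*$ is a spanning restriction of a configuration in $\cM$.
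\item[(ii)] Suppose that Hypothesis \ref{hyp:clique} holds. There are $k$ and $n$ such that every simple, vertically $k$-connected $M\in\cM$ with an $M(K_n)$-minor is a spanning restriction of a configuration in $\cM$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply the relevant hypothesis with $\F=\GF(3)$ and $m=3$. Let $c$ be an upper bound on $|Y_0|$ over the resulting templates, and increase $k$ and $n$ to at least $c+3$.

In (i), every circuit and cocircuit of $M$ has at least $k$ elements \cite[Proposition 8.2.1]{o11}. So $M$ and $M^*$ are simple, and in each of them the complement of any set of at most $c$ elements is spanning. In (ii), a set $Y$ of at most $c$ elements is not spanning, since $r(M)\geq n-1$. As $r(Y)+r(E(M)-Y)-r(M)\leq c<k$, its complement is spanning.

In both cases Lemma \ref{lem:clique} applies to the matroid, $M$ or $M^*$, that the hypothesis places in a template class. That class is contained in $\cM$, so simplifying $M([I_r|D_r|P])$ gives the configuration.
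\end{proof}

\section{Dyadic Matroids}
\label{sec:dyadic}

In this section, we classify the configurations with no $\AGE$-minor and deduce Theorems \ref{thm:dyadic} and \ref{thm:excluded}. We call such configurations \emph{good}. Eliminating or merging a vertex of a good configuration gives a good configuration.

\begin{definition}
\label{def:exceptional}
The matroids $\Pi_r$, $\Sigma_r$, and $\Omega_r$ are the configurations on $r+1$ vertices with the following extra points:
\[\begin{array}{lllll}
\Pi_r&(r\geq4):&[12|34],&[125],&[345];\\
\Sigma_r&(r\geq3):&[12|34],&[13|24],&[14|23];\\
\Omega_r&(r\geq5):&[12|34],&[12|56],&[34|56].
\end{array}\]
\end{definition}

Deleting coordinate $5$, $4$, or $6$, respectively, gives the matrices of \cite[Definition 4.1]{cgoz}, up to the order and signs of the columns.

\begin{lemma}
\label{lem:plane}
Let $U$ be a set of four vertices of a good configuration. At most three extra points are supported in $U$. If there are three, then every two-element subset of $U$ is a pair of at least one of them.
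\end{lemma}

\begin{proof}
The points supported in $U$ form a copy of $\PG(2,3)$, made up of six edges and seven other points. If $U=\{i,j,k,l\}$, then the three points $[ijk]$, $[ijl]$, and $[ij|kl]$ with the pair $ij$ lie on the line $x_i=x_j$. So if the lemma fails, the configuration omits either at most three points of this plane, or exactly four, of which three are collinear. Either way, some line contains all but at most one of the omitted points. The complement of that line is $\mathrm{AG}(2,3)$, so the configuration contains $\AGE$.
\end{proof}

\begin{lemma}
\label{lem:weight}
Every extra point of a good configuration is a triple or a quad.
\end{lemma}

\begin{proof}
Otherwise, merging gives a point of weight exactly five, which we may write as $e_1+e_2+e_3+e_4-e_5$. Eliminating $5$ using this point turns the edges $e_5-e_1,\ldots,e_5-e_4$ into the four triples on $\{1,2,3,4\}$, contrary to Lemma \ref{lem:plane}.
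\end{proof}

For the next lemma, note that eliminating $k$ using $[ijk]$ turns the edge $e_v-e_k$ into $[ijv]$, for every vertex $v\notin\{i,j,k\}$.

\begin{lemma}
\label{lem:triples}
In a good configuration, some vertex belongs to every triple.
\end{lemma}

\begin{proof}
Suppose that $t_1,\ldots,t_m$ is a minimal family of triples with no common vertex. For each $i$, some vertex, which we name $i$, belongs to all of these triples except $t_i$. So $2\leq m\leq4$. If $m=4$, we have four triples on $\{1,2,3,4\}$, contrary to Lemma \ref{lem:plane}.

If $m=3$, the triples are $[23a]$, $[13b]$, and $[12c]$, where $a,b,c\notin\{1,2,3\}$ are not all equal. By symmetry, $c\notin\{a,b\}$. Merge $b$ into $a$ if they differ, and eliminate $c$ using $[12c]$. We obtain $[23a]$, $[13a]$, $[123]$, and $[12a]$, again contrary to Lemma \ref{lem:plane}.

If $m=2$, rename the triples $[123]$ and $[456]$. Eliminating $6$ using $[456]$ gives $[123]$, $[145]$, and $[245]$, which is the case $m=3$.
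\end{proof}

\begin{lemma}
\label{lem:quad}
In a good configuration, a quad $y$ shares a pair with every extra point $x$ whose support differs from that of $y$.
\end{lemma}

\begin{proof}
Let $y=[12|34]$, and suppose that neither $12$ nor $34$ is a pair of $x$. Then $x$ is not a triple within $\{1,2,3,4\}$, so we may assume that $x_5\neq0$. Call a vertex \emph{spare} if it is in the support of $x$ but not in $\{1,\ldots,5\}$.

We first merge away the spare vertices so that $x_1\neq x_2$ and $x_3\neq x_4$. This does not affect $y$ or $x_5$. If $x_1=x_2$, then both are zero, and there is a spare vertex because $x\neq[345]$. Merging it into $1$ preserves the weight of $x$ and makes $x_1\neq x_2$. In the same way we make $x_3\neq x_4$. Then we merge each remaining spare vertex into $1$ or $2$. The two choices change $x_1-x_2$ by opposite amounts, so one of them keeps it nonzero.

Now eliminate $1$ using $y$. The points $e_1-e_2$, $e_1-e_5$, and $x$ become
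\[[234],\qquad[34|25],\qquad x'=(x_2-x_1)e_2+(x_3+x_1)e_3+(x_4+x_1)e_4+x_5e_5.\]
Since $x'_2$ and $x'_5$ are nonzero and $x'_3\neq x'_4$, the point $x'$ is extra and differs from the other two. By Lemma \ref{lem:plane}, both $35$ and $45$ are pairs of $x'$. Thus $x'_3=x'_4$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:classification}
A good configuration $S$ of rank $r$ is signed-graphic or is a restriction of $\Pi_r$, $\Sigma_r$, or $\Omega_r$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:weight}, all extra points are triples or quads. If there is no quad, delete the coordinate of the vertex given by Lemma \ref{lem:triples}. This is injective on vectors with sum zero and leaves every point with weight at most two, so $S$ is signed-graphic. We may therefore assume that $y=[12|34]\in S$.

Suppose that two quads have the same support, say $y$ and $[13|24]$. By Lemma \ref{lem:quad}, an extra point $x$ with a different support shares a pair with each. These two pairs meet in one vertex, so $x$ has three equal nonzero entries in $\{1,2,3,4\}$ and is a triple there. It cannot have both $14$ and $23$ as pairs, which contradicts Lemma \ref{lem:plane}. So there is no such $x$, and $S$ is a restriction of $\Sigma_r$.

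We may now assume that each quad shares a pair with every extra point. If $12$ is a pair of every extra point, apply the linear map
\[x\mapsto(x_1-x_2,x_3,\ldots,x_{r+1}).\]
It is injective on vectors with sum zero and sends each point of $S$ to a vector of weight at most two, so $S$ is signed-graphic. The same argument applies to $34$. Thus we may assume that $S$ has an extra point $x$ with the pair $12$ but not $34$, and an extra point $z$ with the pair $34$ but not $12$. Write
\[x=e_1+e_2-e_i-e_j,\qquad z=e_3+e_4-e_k-e_l,\]
where $i,j\notin\{1,2\}$ and $k,l\notin\{3,4\}$, and where $i=j$ and $k=l$ are allowed. We claim that $\{i,j\}=\{k,l\}$.

Suppose first that these sets are disjoint. As $x,z\neq y$, we may assume that $4\notin\{i,j\}$ and $2\notin\{k,l\}$. Merge the vertices of $\{i,j\}-\{3\}$ into $3$ and those of $\{k,l\}-\{1\}$ into $1$. Then $x$, $y$, and $z$ become $[123]$, $[12|34]$, and $[134]$. None of these has the pair $24$, contrary to Lemma \ref{lem:plane}.

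Hence we may take $i=k=5$. Suppose that $j\neq l$. By the symmetry between $x$ and $z$, we may assume that $j\neq5$. Then $x$ is the quad $[12|5j]$, so $5j$ is a pair of $z$. As $j\neq l$, this forces $z=[345]$ and, say, $j=3$. Eliminating $5$ using $z$ turns $x$, $e_1-e_5$, and $e_2-e_5$ into $[124]$, $[134]$, and $[234]$. Together with $y$, these contradict Lemma \ref{lem:plane}. This proves the claim.

The claim holds for every choice of $x$ and $z$, so each determines the other. Hence $x$, $y$, and $z$ are the only extra points. The claim also gives $i,j\notin\{1,2,3,4\}$, so $S$ is $\Pi_r$ if $i=j$ and is $\Omega_r$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
The dyadic matroids form a class of ternary matroids that is closed under minors and duality. It excludes $\AGE$, and hence $\PG(2,3)$. By Corollary \ref{cor:reduction}, the matroid $M$ (or possibly $M^*$, in the first statement) is a spanning restriction of a dyadic configuration. That configuration is good, so Theorem \ref{thm:classification} gives the result.
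\end{proof}

For Theorem \ref{thm:excluded}, we also need the following lemma, whose proof in \cite{cgoz} uses a computer.

\begin{lemma}
\label{lem:are-dyadic}
Each of $\Pi_r$, $\Sigma_r$, and $\Omega_r$ is dyadic.
\end{lemma}

\begin{proof}
Read the edges and quads as integer vectors, and read the triples of $\Pi_r$ as $e_1+e_2-2e_5$ and $e_3+e_4-2e_5$. Deleting one coordinate gives an integer matrix $[I_r|D_r|P]$ that represents our matroid modulo $3$. We show that each nonzero $r\times r$ determinant is, up to sign, a power of $2$. This suffices, since the same then holds for all subdeterminants, and the matrix has the same matroid over $\mathbb{Q}$ as over $\GF(3)$.

The matrix $[I_r|D_r]$ is totally unimodular, and each column of $P$ is a sum of two edges. So a determinant using at most one column of $P$ lies in $\{0,\pm1,\pm2\}$. For $\Sigma_r$, any two columns of $P$ differ by twice an edge, so subtracting columns and extracting factors of $2$ reduces every determinant to this case.

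For $\Pi_r$ and $\Omega_r$, the extra points are $a-b$, $a-c$, and $b-c$, where $a=e_1+e_2$, $b=e_3+e_4$, and $c$ is $2e_5$ or $e_5+e_6$. These are dependent, so any remaining nonzero determinant uses two of them, together with the edges of a forest with three components. Merging along the edges of this forest leaves a $2\times2$ determinant of the same absolute value. Each of $a$, $b$, and $c$ becomes a sum of two unit vectors of $\mathbb{Z}^3$. With one coordinate deleted, it is a corner or the midpoint of a side of the triangle with corners $(0,0)$, $(2,0)$, and $(0,2)$. Up to sign, the determinant is twice the area of $abc$, an integer that is at most $4$. It is even if two of $a,b,c$ are corners and at most $1$ if two are midpoints, so it is not $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excluded}]
A dyadic matroid is ternary and has neither of the two minors. For the converse in the first statement, apply Corollary \ref{cor:reduction}(i) to the class of ternary matroids with neither minor. In the second statement we may assume that $M$ is simple, as loops and parallel elements affect none of the properties involved. We then apply Corollary \ref{cor:reduction}(ii) to the class of ternary matroids with no $\AGE$-minor. In both cases $M$ or $M^*$ is a restriction of a good configuration, which is dyadic by Theorem \ref{thm:classification} and Lemma \ref{lem:are-dyadic}.
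\end{proof}

\section{Near-Regular and \texorpdfstring{$\sqrt[6]{1}$}{Sixth-Root-of-Unity}-Matroids}
\label{sec:near-regular}

Theorem \ref{thm:near-regular} follows from Corollary \ref{cor:reduction} and two lemmas. The first is well known.

\begin{lemma}
\label{lem:T}
For $r\geq2$, the matroid $T_r^1$ is near-regular. It is the configuration on $\{1,\ldots,r+1\}$ whose extra points are all the triples $[12v]$.
\end{lemma}

\begin{proof}
Take the complete graph on $\{0,1,\ldots,r+1\}$, and work over a field with an element $\alpha\notin\{0,1\}$. A set of edges spans a vector exactly when the vector sums to zero on each component. So it spans $p=e_0-\alpha e_1-(1-\alpha)e_2$ exactly when $0$, $1$, and $2$ lie in one component. That is, $p$ is placed freely on a triangle. Hence $T_r^1$ is representable over every field other than $\GF(2)$. Over $\GF(3)$ we have $p=[012]$, and eliminating $0$ using $p$ gives the stated configuration.
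\end{proof}

\begin{lemma}
\label{lem:nonfano}
A configuration of rank $r\geq2$ with no $F_7^-$-minor is a restriction of $T_r^1$.
\end{lemma}

\begin{proof}
A quad lies on two of the three two-point lines of the copy of $M(K_4)$ on its support, and so forms $F_7^-$ with it. Thus no sequence of eliminations produces a quad. In particular, every extra point is a triple. Given $[123]$ and $[145]$, eliminating $1$ using the first turns the second into $[23|45]$. Two disjoint triples can be brought to this form by merging. So any two triples share two vertices.

Suppose that no two vertices lie in all the triples. Then, up to relabeling, $[123]$, $[124]$, and $[134]$ are present. These three vectors are independent and their differences are edges, so together with their differences they form $[I_3|D_3]$. In this basis, the edge $e_1-e_2=[123]+[124]-[134]$ is $(1,1,-1)$, which becomes a quad when we append the coordinate that makes its sum zero. This again gives $F_7^-$. So two vertices lie in all the triples, and Lemma \ref{lem:T} applies.
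\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near-regular}]
By the facts recalled in Section \ref{sec:prelim}, (1) implies (2), and (2) implies (4) and (4$'$). By Lemma \ref{lem:T}, each of (3) and (3$'$) implies (1). The classes defined by (4) and (4$'$) are minor-closed and exclude $\PG(2,3)$, and the first is closed under duality. So Corollary \ref{cor:reduction} and Lemma \ref{lem:nonfano} show that (4) implies (3) in the first statement and that (4$'$) implies (3$'$) in the second.
\end{proof}

\end{document}
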